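# Dual Mirror Descent for Online Allocation: A Proof Without the Depletion Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online allocation, a decision maker serves a stream of requests from a fixed stock of resources. Balseiro, Lu and Mirrokni proved that pricing the resources by mirror descent gives regret $O(T^{1/2})$ on i.i.d. input, with no convexity assumption on the requests. We give a shorter, self-contained proof of their theorem, with the same algorithm, hypotheses and constants. Earlier proofs study the random time at which a resource runs out. Ours follows one number, the part of the claimed reward that is still owed. While this number is positive the resource constraints cannot bind, and the theorem follows by telescoping its positive part. The same argument handles adversarial and non-stationary input.

## 1 Introduction

An airline selling seats and an advertiser spending a budget must both commit resources before they know future demand. A common policy attaches a price to each resource, takes the action that is most profitable at these prices, and adjusts the prices according to the rate of spending. Balseiro, Lu and Mirrokni (2023), henceforth BLM, analyzed this policy when the adjustment is a mirror descent step. Their main theorem (Theorem 1 there) bounds its regret on i.i.d. requests, and their other guarantees are obtained by adapting its proof.

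The delicate point is that the policy can run out of a resource, after which its actions may be refused. BLM cut the horizon at that moment, analyze the random initial segment, and compensate for the periods that remain. This paper shows that the cut is unnecessary.

### 1.1 Main Contributions

To prove that the algorithm earns a certain amount, we record that amount as a *debt* and update it after each request. The proof has two steps.

- The regret inequality of mirror descent shows that the debt can be positive only while time and every resource remain.
- Weak duality shows that, in each period, the expected reward is at least the expected decrease in the positive part of the debt.

Summing over $t=1,\ldots,T$ gives the theorem.

Weak duality, the mirror descent inequality and its $m+1$ comparison points, or *pivots*, are shared with BLM. The pivots appear in the statement of the theorem itself, and we prove both inequalities here. The rest of the original proof is no longer needed:

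- the depletion time and the two applications of optional stopping;
- the averaged multiplier and Jensen's inequality;
- the division of the benchmark at a random time;
- the case analysis that selects a random pivot to pay for the lost periods.

The averaging could also be dropped from the original proof directly. The other savings come from the debt.

The complete proof consists of Sections 2 and 3 and the short Appendix A. Sections 4 and 5 are by-products. They recover the bounds of BLM for adversarial, independent and ergodic input, and their bound for periodic input up to an additive term that does not affect the rate.

### 1.2 Related Work

**Stochastic inputs.** Agrawal and Devanur (2015) used an online learning algorithm as a black box to set dual prices. Li, Sun and Ye (2020) analyzed dual gradient descent for linear programs. Balseiro, Lu and Mirrokni (2020) treated concave rewards by proving separately that depletion occurs late. BLM replaced that separate estimate by a choice of pivot. Theirs is the closest work, and the simplest earlier proof of the full theorem that we know. Later extensions retain its martingale and averaging steps (Balseiro, Kroer and Kumar, 2022; An et al., 2024).

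**Adversarial inputs.** The competitive ratio in Section 4 goes back to Balseiro and Gur (2019) for repeated auctions, and to BLM in general. Simultaneous stochastic and adversarial guarantees have since been proved under weaker feedback (Celli, Castiglioni and Kroer, 2022) and more general constraints (Chiefari et al., 2026). These analyses also pass through the depletion time.

**Other related work.** Adding the increment of a potential to a one-period reward is a classical technique. Examples are the drift-plus-penalty method (Neely, 2010) and Bellman inequalities (Vera, Banerjee and Gurvich, 2021). Our inequality for positive parts is an elementary one, familiar from the theory of submartingales. What we contribute is the choice of potential and the observation that its sign certifies feasibility.

## 2 Problem Formulation and Algorithm

We use the model of BLM. There are $T$ periods and $m$ resources with initial stock $T\rho$, where every $\rho_j>0$. In period $t$ a request $\gamma_t=(f_t,b_t,\mathcal X_t)$ from a set $\mathcal S$ is revealed. The decision maker then picks $x_t\in\mathcal X_t$, earns $f_t(x_t)$ and uses $b_t(x_t)\in\mathbb R^m_+$. The total reward and the hindsight optimum are

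$$
R=\sum_{t=1}^T f_t(x_t),\qquad
\mathrm{OPT}=\sup\Big\{\sum_{t=1}^T f_t(y_t):\ y_t\in\mathcal X_t,\ \sum_{t=1}^T b_t(y_t)\le T\rho\Big\}.
$$

We write $\underline\rho=\min_j\rho_j$, $\bar\rho=\max_j\rho_j$ and $y^+=\max\{y,0\}$. The $j$-th unit vector is $e_j$, and $n_t=T-t+1$ is the number of periods left at the start of period $t$.

### 2.1 The Dual Problem

For prices $\mu\in\mathbb R^m_+$, let

$$
f_t^*(\mu)=\sup_{x\in\mathcal X_t}\{f_t(x)-\mu^\top b_t(x)\},\qquad D_t(\mu)=f_t^*(\mu)+\mu^\top\rho .
$$

Every feasible $(y_t)$ satisfies $\sum_t f_t(y_t)\le\sum_t\big(f_t(y_t)+\mu^\top(\rho-b_t(y_t))\big)$. This gives weak duality:

$$
\mathrm{OPT}\le\sum_{t=1}^T D_t(\mu)\qquad\text{for all }\mu\ge0. \tag{1}
$$

### 2.2 Algorithm

Fix a step-size $\eta>0$, initial prices $\mu_1\ge 0$, and a reference function $h$ with Bregman divergence $V_h(z,\mu)=h(z)-h(\mu)-\nabla h(\mu)^\top(z-\mu)$.

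**Algorithm 1 (dual mirror descent, BLM).** Set $B_1=T\rho$. For $t=1,\ldots,T$:

1. Propose $\tilde x_t\in\arg\max_{x\in\mathcal X_t}\{f_t(x)-\mu_t^\top b_t(x)\}$.
2. Play $x_t=\tilde x_t$ if $b_t(\tilde x_t)\le B_t$, and $x_t=0$ otherwise. Set $B_{t+1}=B_t-b_t(x_t)$.
3. Set $g_t=\rho-b_t(\tilde x_t)$ and $\mu_{t+1}=\arg\min_{z\ge0}\{\eta\, g_t^\top z+V_h(z,\mu_t)\}$.

By the choice of the proposal,

$$
f_t(\tilde x_t)+\mu_t^\top g_t=D_t(\mu_t). \tag{2}
$$

### 2.3 General Assumptions

**Assumption 1.** Each $(f,b,\mathcal X)\in\mathcal S$ has $0\in\mathcal X$ and $b(0)=0$. Moreover, $0\le f(x)\le\bar f$ and $\|b(x)\|_\infty\le\bar b$ on $\mathcal X$, and the maximum defining the proposal is attained.

**Assumption 2.** The function $h$ is differentiable or essentially smooth on $\mathbb R^m_+$. It is $\sigma$-strongly convex in the $\ell_1$ norm, that is, $V_h(z,\mu)\ge\frac\sigma2\|z-\mu\|_1^2$.

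In the essentially smooth case the iterates lie in the open orthant, so in both cases $\nabla h$ exists at every iterate, as the algorithm requires. All random quantities are taken to be measurable.

We need one property of the prices, the standard regret inequality for mirror descent (Nemirovsky and Yudin, 1983; Beck and Teboulle, 2003). It is proved in Appendix A.

**Lemma 1.** *Let $C_2=(\bar b+\bar\rho)^2/(2\sigma)$. For every input, every $u\in\mathbb R^m_+$ and every $t\le T+1$,*

$$
\sum_{s<t}\mu_s^\top g_s\le u^\top\sum_{s<t}g_s+C_2\eta T+\frac{V_h(u,\mu_1)}{\eta}.
$$

## 3 Stochastic I.I.D. Input Model

**Theorem 1 (BLM, Theorem 1).** *Let Assumptions 1 and 2 hold. For every $T\ge1$ and every distribution on $\mathcal S$, Algorithm 1 run on i.i.d. requests satisfies*

$$
\mathbb E[\mathrm{OPT}-R]\le K:=C_1+C_2\eta T+\frac{C_3}{\eta}.
$$

*Here $C_1=\bar f\bar b/\underline\rho$, $C_2=(\bar b+\bar\rho)^2/(2\sigma)$, and $C_3$ is the maximum of $V_h(u,\mu_1)$ over the pivots $u\in\{0,(\bar f/\rho_1)e_1,\ldots,(\bar f/\rho_m)e_m\}$.*

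*Proof.* Let $v=\mathbb E[\mathrm{OPT}]/T\le\bar f$. For $t=1,\ldots,T+1$, define the debt

$$
Y_t=n_tv+\sum_{s<t}\mu_s^\top g_s-K .
$$

We must show that $\mathbb E[R]\ge Y_1$.

**Step 1 (Positive debt certifies feasibility).** By Lemma 1, every pivot $u$ satisfies

$$
Y_t\le n_t\bar f+u^\top\sum_{s<t}g_s-C_1 .
$$

The pivot $u=0$ gives $Y_{T+1}\le0$. The algorithm never consumes more than it proposes, so $\sum_{s<t}g_s\le(t-1)\rho-(T\rho-B_t)=B_t-n_t\rho$. The other pivots therefore give

$$
Y_t\le\frac{\bar f}{\rho_j}\big((B_t)_j-\bar b\big)\qquad\text{for every }j. \tag{3}
$$

Thus, if $Y_t>0$, more than $\bar b$ units of every resource remain, and $x_t=\tilde x_t$.

**Step 2 (Rewards pay the debt).** In every period,

$$
f_t(x_t)+Y_{t+1}^+-Y_t^+\ \ge\ \mathbf 1\{Y_t>0\}\,\big(D_t(\mu_t)-v\big). \tag{4}
$$

Indeed, if $Y_t\le0$, the left side is non-negative. If $Y_t>0$, it is at least $f_t(\tilde x_t)+Y_{t+1}-Y_t$ by Step 1, and this equals $D_t(\mu_t)-v$ by (2).

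Taking expectations in (1) shows that $\mathbb E[D_t(\mu)]\ge v$ for every fixed $\mu\ge0$. Since $(Y_t,\mu_t)$ is independent of $\gamma_t$, the right side of (4) has non-negative expectation. Summing over $t=1,\ldots,T$ and using $Y_{T+1}^+=0$, we obtain $\mathbb E[R]\ge Y_1^+\ge Y_1$. ∎

The step-size $\eta=\sqrt{C_3/(C_2T)}$ gives regret at most $C_1+2\sqrt{C_2C_3T}$.

The proof used $\bar f$ only through the inequality $v\le\bar f$. Write $K(\lambda)$ for the value of $K$ when $\lambda$ replaces $\bar f$ in $C_1$ and in the pivots. The regret under a given distribution is then at most $K(v)$, even for unbounded rewards, provided that $\mathbb E[\mathrm{OPT}]$ is finite. Measuring prices on the scale of the benchmark in this way follows Agrawal and Devanur (2015).

## 4 Adversarial Input

The term $n_tv$ in the debt is a target for the remaining periods. Other input models call for other targets. Let $\mathbb E_t$ denote expectation conditional on $\gamma_1,\ldots,\gamma_{t-1}$. Assumptions 1 and 2 remain in force.

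**Proposition 1.** *Let the requests have any joint distribution, and let $\lambda\ge0$. Let $S_1,\ldots,S_{T+1}$ be bounded random variables, with $S_t$ determined by $\gamma_1,\ldots,\gamma_{t-1}$. Suppose that*

$$
S_t\le n_t\lambda\quad(t\le T+1),\qquad \mathbb E_t\big[D_t(\mu_t)+S_{t+1}-S_t\big]\ge0\quad(t\le T).
$$

*Then $\mathbb E[R]\ge S_1-K(\lambda)$.*

*Proof.* Put $Y_t=S_t+\sum_{s<t}\mu_s^\top g_s-K(\lambda)$. Step 1 holds with $\lambda$ in place of $\bar f$. Inequality (4) holds with $S_{t+1}-S_t$ in place of $-v$, and its right side has non-negative expectation by hypothesis. Sum over $t$. ∎

**Theorem 2 (BLM, Theorem 2).** *Let $\alpha\ge1$ satisfy $b(x)\le\alpha\rho$ for all requests and actions. For every request sequence,*

$$
\mathrm{OPT}-\alpha R\le\alpha K(\bar f/\alpha).
$$

*Proof.* The void action shows that $f_t^*\ge0$. Hence, for all $x\in\mathcal X_t$ and $\mu\ge0$,

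$$
\alpha D_t(\mu)\ge f_t^*(\mu)+\alpha\mu^\top\rho\ge f_t(x)+\mu^\top(\alpha\rho-b_t(x))\ge f_t(x).
$$

Apply Proposition 1 to the fixed sequence, with $\lambda=\bar f/\alpha$ and $S_t=\alpha^{-1}\sum_{s=t}^T\sup_x f_s(x)$. Finally, $\alpha S_1\ge\mathrm{OPT}$. ∎

For the least admissible $\alpha$ this is the bound proved by BLM. The statement in their arXiv version omits a factor $1/\sigma$ from the coefficient of $\eta T$, which their proof includes.

## 5 Non-stationary Input

Let $L=\bar b(\bar b+\bar\rho)/\sigma$. Each of the following results comes from Proposition 1 with $\lambda=\bar f$. The proofs are in Appendix B.

### 5.1 Independent Inputs

**Theorem 3 (BLM, Theorem 3).** *Let the requests be independent with laws $\mathcal P_1,\ldots,\mathcal P_T$, and let $\bar{\mathcal P}$ be the average of these laws. Then*

$$
\mathbb E[\mathrm{OPT}-R]\le K+\bar f\sum_{t=1}^T\|\mathcal P_t-\bar{\mathcal P}\|_{\rm TV}.
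$$

### 5.2 Ergodic Input

**Theorem 4.** *Let $k\ge0$ be an integer and $\bar{\mathcal P}$ a law on $\mathcal S$. Suppose that, for each $t\le T-k$, the law of $\gamma_{t+k}$ given $\gamma_1,\ldots,\gamma_{t-1}$ is within $\delta$ of $\bar{\mathcal P}$ in total variation. Then*

$$
\mathbb E[\mathrm{OPT}-R]\le K+Lk\eta T+2\bar fT\delta+2\bar fk .
$$

Theorem 5 of BLM is the same bound with $\sqrt2L$ in place of $L$.

### 5.3 Periodic Input

**Theorem 5.** *Let the input consist of $T/q$ i.i.d. cycles of length $q$, with arbitrary dependence inside a cycle. Then*

$$
\mathbb E[\mathrm{OPT}-R]\le K+Lq\eta T+\bar fq .
$$

Theorem 6 of BLM has a larger coefficient of $q\eta T$ but no term $\bar fq$, so we do not recover that statement exactly. Since $q\le\sqrt{qT}$, both bounds are $O(\sqrt{qT})$ when $\eta$ is of order $(qT)^{-1/2}$.

## 6 Conclusion and Future Directions

The regret bound for dual mirror descent can be proved without locating the moment at which a resource runs out. Inequality (3) shows that the algorithm is unconstrained whenever it still owes reward, and in the other periods it is enough that rewards are non-negative.

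The prices enter the proof of Theorem 1 only through Lemma 1. The argument therefore applies to any online pricing rule with a regret bound against the pivots on every initial segment of the horizon. It would be interesting to find a similar debt for replenishable resources or return-on-investment constraints.

## Appendix A. Online Mirror Descent

*Proof of Lemma 1.* The point $\mu_{s+1}$ minimizes $F(z)=\eta g_s^\top(z-\mu_s)+V_h(z,\mu_s)$ over the orthant, so $\nabla F(\mu_{s+1})^\top(u-\mu_{s+1})\ge0$. Because $F-h$ is affine, this says that

$$
F(u)\ge F(\mu_{s+1})+V_h(u,\mu_{s+1}). \tag{5}
$$

Let $r=\|\mu_{s+1}-\mu_s\|_1$. Strong convexity and $\|g_s\|_\infty\le\bar b+\bar\rho$ give

$$
F(\mu_{s+1})\ge-\eta(\bar b+\bar\rho)r+\tfrac\sigma2r^2\ge-C_2\eta^2. \tag{6}
$$

Together these yield $\eta g_s^\top(\mu_s-u)\le C_2\eta^2+V_h(u,\mu_s)-V_h(u,\mu_{s+1})$. Sum over $s<t$, use $V_h\ge0$, and divide by $\eta$. ∎

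## Appendix B. Proofs in Section 5

Let $v=\mathbb E[\mathrm{OPT}]/T\le\bar f$, and let $\Psi(\mu)$ be the mean of $f^*(\mu)$ for a request with law $\bar{\mathcal P}$. We use two facts.

**(a)** Since $0\le f^*\le\bar f$, changing the law of a request by $\delta$ in total variation changes the mean of $f^*(\mu)$ by at most $\bar f\delta$.

**(b)** Replacing $\mu_t$ by $\mu_{t+1}$ changes $f^*$, any average of such functions, and any difference of two such averages by at most $L\eta$.

To prove (b), note that raising one price by $\varepsilon$ lowers $f^*$ by an amount in $[0,\bar b\varepsilon]$. All the functions in question are therefore $\bar b$-Lipschitz in $\ell_1$. Taking $u=\mu_s$ in (5) and using the first inequality in (6) gives $0\ge-\eta(\bar b+\bar\rho)r+\sigma r^2$. Hence $\bar br\le L\eta$.

### B.1 Proof of Theorem 3

Taking expectations in (1) gives $\Psi(\mu)+\mu^\top\rho\ge v$ for all $\mu\ge0$. By (a),

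$$
\mathbb E_t[D_t(\mu_t)]\ge v_t:=v-\bar f\|\mathcal P_t-\bar{\mathcal P}\|_{\rm TV}.
$$

Apply Proposition 1 with $S_t=\sum_{s=t}^Tv_s$. ∎

### B.2 Proof of Theorem 4

The shift by $k$ periods follows Duchi et al. (2012) and BLM. Placing the correction inside the potential, here and in B.3, is the perturbed Lyapunov function method (Kushner and Yin, 2003).

Append $k$ fictitious requests drawn independently from $\bar{\mathcal P}$, so that the hypothesis holds for all $t\le T$. Take expectations in (1), bounding $f_t^*$ by $\bar f$ for $t\le k$ and using (a) for $t>k$. This gives

$$
\Psi(\mu)+\mu^\top\rho\ge v-\bar f\delta-\bar fk/T\qquad\text{for all }\mu\ge0 .
$$

Put $w=v-2\bar f\delta-\bar fk/T-Lk\eta$ and

$$
S_t=n_tw+\sum_{s=t}^{t+k-1}\big(\mathbb E_t[f_s^*(\mu_t)]-\bar f\big)\le n_t\bar f .
$$

By (b), replacing $\mu_{t+1}$ by $\mu_t$ in $S_{t+1}$ changes it by at most $Lk\eta$. After this replacement, the tower rule cancels every $f_s^*$ term in the drift except the one with $s=t+k$. Thus

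$$
\mathbb E_t[D_t(\mu_t)+S_{t+1}-S_t]\ge\mathbb E_t[f^*_{t+k}(\mu_t)]+\mu_t^\top\rho-w-Lk\eta\ge0,
$$

where the last inequality uses $\mathbb E_t[f^*_{t+k}(\mu_t)]\ge\Psi(\mu_t)-\bar f\delta$. Proposition 1 applies, and $S_1\ge Tw-\bar fk$. ∎

### B.3 Proof of Theorem 5

Let $\bar{\mathcal P}$ be the average of the $q$ marginal laws in a cycle. Then (1) gives $\Psi(\mu)+\mu^\top\rho\ge v$ for all $\mu\ge0$. Define

$$
A_t(\mu)=\sum_{s=t}^T\big(\mathbb E_t[f_s^*(\mu)]-\Psi(\mu)\big).
$$

A cycle that starts at or after $t$ contributes zero, so fewer than $q$ terms remain. Hence $A_1=0$ and $A_t\le\bar fq$, and (b) gives $A_{t+1}(\mu_{t+1})\ge A_{t+1}(\mu_t)-Lq\eta$. Set

$$
S_t=n_t(v-Lq\eta)+A_t(\mu_t)-\bar fq\le n_t\bar f .
$$

The tower rule gives $\mathbb E_t[f_t^*(\mu_t)+A_{t+1}(\mu_t)]-A_t(\mu_t)=\Psi(\mu_t)$. Therefore

$$
\mathbb E_t[D_t(\mu_t)+S_{t+1}-S_t]\ge\Psi(\mu_t)+\mu_t^\top\rho-v\ge0 .
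$$

Proposition 1 applies, and $S_1=Tv-Lq\eta T-\bar fq$. ∎
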